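\documentclass[11pt,leqno]{article}
\usepackage[vmargin=28mm,hmargin=35mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Thom}{\operatorname{Th}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Enlargeable Foliations and the Monodromy Groupoid:\\ A Proof without Almost Flat Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Su and Yi that an enlargeable spin foliation has nonzero foliated Rosenberg index. The contracting maps are substituted directly into convolution kernels, and an elementary estimate shows that this substitution is asymptotically multiplicative. Finite and infinite covers are treated together, in all dimensions. The argument needs no transverse Lipschitz bound, and it shows that the index has infinite order.
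\end{abstract}

\section{Introduction}

Gromov and Lawson \cite{GL} introduced enlargeability as an obstruction to positive scalar curvature, and Hanke and Schick \cite{HS1,HS2} showed that the Rosenberg index detects it. This note concerns the corresponding statement for foliations.

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq1$, and $F\subset TM$ is an integrable subbundle of rank $p$. A covering $N$ of $M$ carries the lifted metric and the lifted foliation $F_N$. Its monodromy groupoid $G_N$ need not be Hausdorff, and $C^*G_N$ denotes the full $C^*$-algebra. All $K$-theory is complex, with compact supports in the case of spaces.

\begin{definition}\label{def-enlargeable}
We call $(M,F)$ \emph{enlargeable} if for every $\varepsilon>0$ there are an oriented covering $N\to M$, finite or infinite, and a smooth map $f:N\to S^n$ such that
\begin{itemize}
\item $|f_*X|\leq\varepsilon|X|$ for all $X\in F_N$;
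\item $f$ is constant off a compact set;
\item $\deg f\neq0$.
\end{itemize}
\end{definition}

Compare \cite[Definition~0.1]{Zhang}. Su and Yi \cite[Definition~1.1]{SY2} also require a Lipschitz bound for $f$ in all directions, uniform in $\varepsilon$. We shall not need it.

When $F$ is spin, the leafwise Dirac operator has an index $[\alpha]\in K_p(C^*G_M)$, the foliated Rosenberg index of \cite{SY1}. We prove the following statement, which contains the main theorems of \cite{SY1} (finite covers) and \cite{SY2} (arbitrary covers).

\begin{theorem}\label{thm-main}
Let $(M,F)$ be enlargeable and let $F$ be spin. Then $[\alpha]\in K_p(C^*G_M)$ has infinite order. In particular, it is nonzero.
\end{theorem}

\subsection{Previous approach}

The argument of \cite{SY1} follows \cite{HS1}. A bundle on the sphere is pulled back to the finite covers and pushed down to $M$. The resulting leafwise almost flat bundles are assembled into a leafwise flat bundle of Hilbert modules, which defines a $KK$-class. A pseudodifferential calculus with $C^*$-algebra coefficients is used to identify the Kasparov product of this class and $[\alpha]$ with a twisted index. That index is finally detected by Connes' transverse fundamental class.

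For infinite covers the pushed-down bundles have infinite rank. In \cite{SY2} they are organized into a relative $K$-theory class, represented by a Fredholm family, and replaced by the kernel bundle of a stabilization of that family. One must then compute the Chern character of the kernel bundle and show that it is still almost flat, before returning to the machinery of \cite{SY1}.

Of these ingredients we keep only Connes' theorem, on a closed manifold, and the device of working with sequences modulo null sequences. No connections, Hilbert module bundles, Fredholm families or Kasparov products occur below, and no result of \cite{SY1,SY2} is used.

\subsection{Reduction to the class of a point}

Assume from now on that $F$ is spin. For every covering $N$ of $M$, twisting the leafwise Dirac operator gives a homomorphism
\[
\ind_N:K^*(N)\longrightarrow K_{*+p}(C^*G_N),\qquad \ind_M(1)=[\alpha],
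\]
whose definition is recalled in subsection~\ref{sec-index}. Connes' theorem reads as follows.

\begin{theorem}[{\cite[Theorem~8.1]{Connes86}; see also \cite[III.7]{Connes94}}]\label{thm-connes}
If the closed manifold $M$ is oriented, there is an additive map $\mu:K_*(C^*G_M)\to\mathbb C$ such that
\[
\mu(\ind_M x)=\pm\langle\widehat A(F)\operatorname{ch}(x),[M]\rangle
\qquad\text{for } x\in K^j(M),\ j=0,1.
\]
\end{theorem}

Connes defines $\mu$ for the reduced algebra of the holonomy groupoid; we have composed it with the canonical map from $C^*G_M$.

Write $S^n=\RR^n\cup\{\infty\}$ and let $\beta\in K^n(\RR^n)$ be the Bott class. On a connected oriented $n$-manifold $N$, extending $\beta$ by zero from a small oriented coordinate ball gives the \emph{class of a point} $\beta_N\in K^n(N)$. It is independent of the ball, since any two such balls are isotopic. Theorem~\ref{thm-main} follows from two propositions.

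\begin{proposition}\label{prop-vanishing}
Let $N_i\to M$ be coverings, and let $f_i:N_i\to S^n$ be smooth maps, each equal to $\infty$ off a compact set. Suppose that $|f_{i*}X|\leq\varepsilon_i|X|$ for $X\in F_{N_i}$, where $\varepsilon_i\to0$. If $q[\alpha]=0$ for an integer $q$, then $q\ind_{N_i}(f_i^*\beta)=0$ for all large $i$.
\end{proposition}

\begin{proposition}\label{prop-point}
For every connected oriented covering $N$ of $M$, the element $\ind_N(\beta_N)$ has infinite order.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $f_i:N_i\to S^n$ as in Definition~\ref{def-enlargeable} with $\varepsilon=1/i$. After passing to a component and rotating the sphere, we may assume that $N_i$ is connected and $f_i=\infty$ off a compact set. Represent $\beta$ in a small ball about a regular value of $f_i$ in $\RR^n$. The preimage of this ball is a finite disjoint union of balls, each mapped diffeomorphically. Each contributes $\pm\beta_{N_i}$ to $f_i^*\beta$, according to its local degree. Hence
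\[
f_i^*\beta=\deg(f_i)\,\beta_{N_i}.
\]
If $q[\alpha]=0$, Proposition~\ref{prop-vanishing} gives $q\deg(f_i)\ind_{N_i}(\beta_{N_i})=0$ for large $i$. Since $\deg f_i\neq0$, Proposition~\ref{prop-point} forces $q=0$.
\end{proof}

Proposition~\ref{prop-vanishing} rests on the familiar principle that slowly varying functions almost commute with operators of finite propagation; see Roe \cite{Roe}, and compare the Lipschitz classes of Connes, Gromov and Moscovici \cite{CGM}. We express it as a discrete asymptotic morphism in the sense of Connes and Higson \cite{CH}. For $F=TM$, Hanke, Kotschick, Roe and Schick \cite{HKRS} gave a proof without almost flat bundles by means of coarse geometry. For foliations, Wulff \cite{Wulff} studied a related action of the $K$-theory of a Higson corona on longitudinal indices.

\section{Construction and properties of $\Phi$ and $\Theta$}

Subsection~\ref{sec-index} fixes the standard definitions. In subsections~\ref{sec-substitution} and~\ref{sec-k-theory} we construct a homomorphism $\Phi$ that leads from $M$ to its covers, and we prove Proposition~\ref{prop-vanishing}. In subsection~\ref{sec-point} a homomorphism $\Theta$ leads back to $M$ and yields Proposition~\ref{prop-point}.

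\subsection{The index map}\label{sec-index}

Let $\cG$ be a Lie groupoid with range and source maps $r,s$ and a smooth Haar system on the fibers $\cG^x=r^{-1}(x)$. As usual, $C_c^\infty(\cG)$ is spanned by the compactly supported smooth functions on Hausdorff open subsets, extended by zero. Put
\begin{gather*}
(a*b)(\gamma)=\int_{\cG^{r\gamma}}a(\eta)\,b(\eta^{-1}\gamma)\,d\eta,
\qquad a^*(\gamma)=\overline{a(\gamma^{-1})},\\
\|a\|_1=\sup_x\int_{\cG^x}|a|,
\qquad \|a\|_I=\max\{\|a\|_1,\|a^*\|_1\}.
\end{gather*}
The algebra $C^*\cG$ is the enveloping $C^*$-algebra of $(C_c^\infty(\cG),\|\cdot\|_I)$. Thus $\|a\|\leq\|a\|_I$, and every $\|\cdot\|_I$-bounded $*$-homomorphism from $C_c^\infty(\cG)$ to a $C^*$-algebra extends to $C^*\cG$. We use the standard identifications
\[
C^*(\cG\times\RR^n)=C^*\cG\otimes C_0(\RR^n),\qquad
C^*(\cG\times J^2)=C^*\cG\otimes\mathcal K(\ell^2J).
\]
Here $\RR^n$ is regarded as a space of units and $J^2$ is the pair groupoid of a countable set $J$. For the general theory in the non-Hausdorff case see \cite{MW}.

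For a manifold $N$ with a spin foliation $F_N$, consider the adiabatic groupoid
\[
G_N^{\ad}=F_N\times\{0\}\ \sqcup\ G_N\times(0,1]\ \rightrightarrows\ N\times[0,1].
\]
The bundle $F_N$ is a groupoid under fiberwise addition. The Haar system is Euclidean at $t=0$, and is $t^{-p}$ times the leafwise Riemannian measure at $t>0$. Restriction to $t=0$ and to $t=1$ gives homomorphisms
\[
C_0(F_N^*)\cong C^*F_N\xleftarrow{\ \ev_0\ }C^*G_N^{\ad}\xrightarrow{\ \ev_1\ }C^*G_N ,
\]
where the isomorphism is the fiberwise Fourier transform. The map $\ev_0$ is onto with contractible kernel, so it is invertible in $K$-theory. The composite $\ev_{1*}\ev_{0*}^{-1}$ is the analytic index: it takes the symbol class of a leafwise elliptic operator to the index of that operator (\cite[Th\'eor\`eme~2.1]{MP}; see also \cite[\S3.3]{DS}). Multiplication by the Dirac symbol is the Thom isomorphism $\Thom:K^*(N)\to K^{*+p}(F_N^*)$, and so
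\begin{equation}\label{eq-index}
\ind_N=\ev_{1*}\circ\ev_{0*}^{-1}\circ\Thom,\qquad [\alpha]=\ind_M(1).
\end{equation}
This applies to both parities of $p$. For odd $p$ one may equivalently pass to $(M\times S^1,F\oplus TS^1)$, whose index is the image of $[\alpha]$ under the split injection given by the product with a generator of $K_1(C^*\mathbb Z)$.

\subsection{Substitution of the contracting maps}\label{sec-substitution}

Let $N_i$ and $f_i$ be as in Proposition~\ref{prop-vanishing}. Let $\cG$ be any of the groupoids $F$, $G_M^{\ad}$, $G_M$, and let $\cG_i$ be the corresponding groupoid of $N_i$. We write $\pi:\cG_i\to\cG$ for the projection and suppress the parameter $t$. By unique lifting of paths and homotopies, $(r,\pi)$ identifies $\cG_i$ with $N_i\times_M\cG$. In particular, $\pi$ restricts to a measure preserving bijection between range fibers.

Regard $a\in C_c^\infty(\cG\times\RR^n)$ as a function on $\cG\times S^n$ that vanishes near $\infty$, and define
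\begin{equation}\label{eq-phi}
\Phi_i(a)(\gamma)=a\bigl(\pi\gamma,\,f_i(r\gamma)\bigr),\qquad\gamma\in\cG_i.
\end{equation}
Then $\Phi_i(a)\in C_c^\infty(\cG_i)$, because $\cG_i=N_i\times_M\cG$ and $f_i=\infty$ off a compact set.

For $C^*$-algebras $B_i$, let $Q(B_i)=\prod B_i/\bigoplus B_i$ be the algebra of bounded sequences modulo null sequences.

\begin{proposition}\label{prop-phi}
The maps $\Phi_i$ induce a $*$-homomorphism
\[
\Phi:C^*\cG\otimes C_0(\RR^n)\longrightarrow Q(C^*\cG_i).
\]
\end{proposition}

\begin{proof}
Fix $a,b\in C_c^\infty(\cG\times\RR^n)$. Choose $c\geq0$ in $C_c^\infty(\cG)$ such that, for each $g\in\cG$, the number $c(g)$ bounds the sup norms and the Lipschitz constants of the functions $a(g,\cdot)$, $a^*(g,\cdot)$ and $b(g,\cdot)$ on $S^n$.

Each $g\in\cG$ determines, continuously, a class of leafwise paths in $G_M$; at $t=0$ it is the class of a constant path. The infimal length of such a class is locally bounded on $G_M$. By compactness there is therefore an $L$ such that every $g$ with $c(g)\neq0$ is represented by a path of length at most $L$. Lifting that path gives
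\[
d\bigl(f_i(r\gamma),f_i(s\gamma)\bigr)\leq L\varepsilon_i
\qquad\text{whenever } c(\pi\gamma)\neq0 .
\]
The values of $\Phi_i(a^*)-\Phi_i(a)^*$ and $\Phi_i(a*b)-\Phi_i(a)*\Phi_i(b)$ at $\gamma$ are, respectively,
\begin{gather*}
a^*\bigl(\pi\gamma,f_i(r\gamma)\bigr)-a^*\bigl(\pi\gamma,f_i(s\gamma)\bigr),\\
\int_{\cG_i^{r\gamma}}a\bigl(\pi\eta,f_i(r\eta)\bigr)
\Bigl[b\bigl(\pi(\eta^{-1}\gamma),f_i(r\eta)\bigr)-b\bigl(\pi(\eta^{-1}\gamma),f_i(s\eta)\bigr)\Bigr]d\eta .
\end{gather*}
Their absolute values are at most $L\varepsilon_i\,c(\pi\gamma)$ and $L\varepsilon_i\,(c*c)(\pi\gamma)$. Composition with $\pi$ preserves $\|\cdot\|_I$, so
\begin{align*}
\|\Phi_i(a^*)-\Phi_i(a)^*\|_I&\leq L\varepsilon_i\|c\|_I,\\
\|\Phi_i(a*b)-\Phi_i(a)*\Phi_i(b)\|_I&\leq L\varepsilon_i\|c\|_I^2 .
\end{align*}
Since $f_i\circ r$ is constant on each range fiber, we also have $\|\Phi_i(a)\|_1\leq\|a\|_1$, and likewise for $a^*$. Together with the first estimate this gives
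\[
\|\Phi_i(a)\|_I\leq\|a\|_I+L\varepsilon_i\|c\|_I .
\]
Thus $a\mapsto[(\Phi_i(a))_i]$ is a $*$-homomorphism into $Q(C^*\cG_i)$, contractive for $\|\cdot\|_I$. It extends to $C^*(\cG\times\RR^n)$.
\end{proof}

\subsection{The induced map in $K$-theory}\label{sec-k-theory}

For abelian groups $A_i$ we also write $Q(A_i)=\prod A_i/\bigoplus A_i$. The map from $K_*(\bigoplus B_i)=\bigoplus K_*(B_i)$ to $K_*(\prod B_i)$ is injective, as one sees by projecting to the factors. By the six-term sequence, $K_*(Q(B_i))$ is its cokernel. The projections therefore induce a natural map
\[
\kappa:K_*(Q(B_i))\longrightarrow Q(K_*(B_i)).
\]

\begin{proof}[Proof of Proposition~\ref{prop-vanishing}]
For $z\in K_p(C^*\cG)$ put $\Psi(z)=\kappa\,\Phi_*(z\times\beta)$. Formula \eqref{eq-phi} commutes with restriction to $t=0$ and to $t=1$, so the following diagram commutes:
\[
\xymatrix@C=2em{
K^p(F^*)\ar[d]_{\Psi}
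&K_p(C^*G_M^{\ad})\ar[l]_-{\cong}\ar[r]\ar[d]_{\Psi}
&K_p(C^*G_M)\ar[d]_{\Psi}\\
Q\bigl(K^{p+n}(F_{N_i}^*)\bigr)
&Q\bigl(K_{p+n}(C^*G_{N_i}^{\ad})\bigr)\ar[l]_-{\cong}\ar[r]
&Q\bigl(K_{p+n}(C^*G_{N_i})\bigr).
}
\]
In the left column $r=s$, so each $\Phi_i$ is already a homomorphism. After Fourier transform it is the pullback $C_0(F^*\times\RR^n)\to C_0(F_{N_i}^*)$ along the map
\[
F_{N_i}^*=N_i\times_MF^*\longrightarrow F^*\times S^n,\qquad (x,\xi)\longmapsto(\xi,f_i(x)).
\]
By naturality of the Thom class, it takes $\Thom(1)\times\beta$ to $\Thom(f_i^*\beta)$. The diagram and \eqref{eq-index} now give
\[
\Psi([\alpha])=\bigl[\,(\ind_{N_i}(f_i^*\beta))_i\,\bigr].
\]
If $q[\alpha]=0$, then $q$ annihilates all but finitely many terms of this sequence.
\end{proof}

\subsection{Index of the class of a point}\label{sec-point}

It remains to compare the class of a point on a cover with that on the base. We use the usual partition of unity formula for a covering, familiar from the Mishchenko projection.

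\begin{proof}[Proof of Proposition~\ref{prop-point}]
The statement concerns only $N$. If $M$ is not orientable, $N$ covers the orientation cover of $M$, and we replace $M$ by that closed manifold. So we may assume that $M$ is oriented and that $\pi:N\to M$ preserves orientation.

Choose smooth functions $\chi_1,\dots,\chi_m\geq0$ on $M$, supported in connected evenly covered open sets, with $\sum\chi_l^2=1$ and with $\chi_1=1$ on a small foliation box. Lift them to the individual sheets. This gives a locally finite family $(\rho_j)_{j\in J}$ in $C_c^\infty(N)$ with $\sum_j\rho_j\leq m$ and
\begin{equation}\label{eq-partition}
\sum_j\rho_j(x)\rho_j(y)=\delta_{xy}\qquad\text{whenever }\pi x=\pi y .
\end{equation}
One of these functions, say $\rho_1$, equals $1$ on a foliation box $U\subset N$. We identify $U$ with its image in $M$.

For $a\in C_c^\infty(G_N)$ define
\[
\Theta(a)_{jk}(g)=\sum_{\pi\gamma=g}\rho_j(r\gamma)\,a(\gamma)\,\rho_k(s\gamma),
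\qquad g\in G_M,\quad j,k\in J .
\]
The arrows with range in a given sheet map diffeomorphically onto an open subset of $G_M$. Hence $\Theta(a)$ is a matrix over $C_c^\infty(G_M)$, and only finitely many of its entries are nonzero. Clearly $\Theta(a^*)=\Theta(a)^*$. In $\sum_k\Theta(a)_{jk}*\Theta(b)_{kl}$, identity \eqref{eq-partition} retains exactly those pairs of lifts that are composable in $G_N$. The value of this sum at $g$ is therefore
\[
\sum_{\pi\gamma=g}\rho_j(r\gamma)\,\rho_l(s\gamma)\int_{G_N^{r\gamma}}a(\eta)\,b(\eta^{-1}\gamma)\,d\eta
=\Theta(a*b)_{jl}(g).
\]
Finally, a point $x\in M$ has at most one lift in the support of $\rho_j$, so
\[
\sum_k\int_{G_M^x}|\Theta(a)_{jk}|\leq m\|a\|_1 .
\]
Thus $\|\Theta(a)\|_I\leq m\|a\|_I$ on the groupoid $G_M\times J^2$, and $\Theta$ extends to a $*$-homomorphism
\[
\Theta:C^*G_N\longrightarrow C^*G_M\otimes\mathcal K(\ell^2J).
\]

The groupoid $G_U^{\ad}$ is open in both $G_N^{\ad}$ and $G_M^{\ad}$, and extension by zero commutes with the maps in \eqref{eq-index}. So $\ind_N(\beta_N)$ and $\ind_M(\beta_M)$ are both obtained from $\ind_U(\beta_U)$ by extension by zero. For $a\in C_c^\infty(G_U)$, the matrix $\Theta(a)$ has $a$ in position $(1,1)$ and zeros elsewhere. Consequently
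\[
\Theta_*\ind_N(\beta_N)=\ind_M(\beta_M).
\]
Since $\operatorname{ch}(\beta_M)$ is concentrated in degree $n$ and has integral $\pm1$, Theorem~\ref{thm-connes} gives $\mu(\Theta_*\ind_N(\beta_N))=\pm1$. Hence $\ind_N(\beta_N)$ has infinite order.
\end{proof}

\end{document}
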